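\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{propo}{Proposition}[section]
\newtheorem{theo}[propo]{Theorem}
\newcommand{\proof}{\noindent{\it Proof.} }
\newcommand{\cqfd}{\hfill$\Box$\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\sh}{\mathsf{h}}
\newcommand{\sq}{\mathsf{q}}
\newcommand{\sn}{\mathsf{n}}
\newcommand{\sj}{\mathsf{j}}

\begin{document}

\begin{center}
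{\Large Full Counting Statistics in Interacting Quantum Dots\\[2mm] at Arbitrary Coupling}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 1cm

We prove that the large deviation function for the charge transferred through an interacting quantum dot exists at all positive temperatures, for all values of the interaction and of the hopping, and for all real counting fields. The dot has finitely many levels and is coupled to chiral free fermions. Our main examples are the interacting resonant-level model with a spread impurity and the Anderson model with a point-like impurity. Under explicit non-degeneracy conditions, none of which involves a small parameter, we show that the stationary state is reached exponentially fast and that the two usual ways of measuring the charge give the same large deviation function. This function is analytic and strictly convex. In our examples it satisfies the fluctuation relation at equal temperatures, and it reduces to the Levitov-Lesovik formula when the interaction vanishes. We also obtain the large-time asymptotics of the probabilities themselves, including the prefactor. The proof rests on a transfer operator acting on Wick-ordered observables, which has a spectral gap at every coupling.

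\section{Introduction}

The current through a quantum dot fluctuates. Let $\Pi_q(t)$ be the probability that the charge $Q$ of one reservoir changes by $q$ during a time $t$. The full counting statistics is encoded in
\[
P(s,t)=\sum_{q\in\Z}e^{sq}\,\Pi_q(t).
\]
Real values of the counting field $s$ probe rare events, and $s=i\lambda$ gives the characteristic function.

The result depends on how the charge is measured. If $Q$ is measured projectively at times $0$ and $t$, starting from a density matrix $\rho$, then \cite{Espo,BD}
\begin{equation}\label{P}
P(s,t)=\int_0^{2\pi}\frac{d\chi}{2\pi}\,P_\chi(s,t),\qquad
P_\chi(s,t)=\Tr\big(\rho\,e^{i\chi Q}e^{-sQ/2}e^{sQ(t)}e^{-sQ/2}e^{-i\chi Q}\big).
\end{equation}
If instead the charge is read from a spin coupled to the current, one is led to $\widehat P=P_0$ (or, in its unsymmetrised form, to $P_{\lambda/2}$ with $s=i\lambda$). These functions differ in a current-carrying state, which does not commute with $Q$. In each case one is interested in the large deviation function
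\begin{equation}\label{F}
F(s)=\lim_{t\to\infty}t^{-1}\log P(s,t).
\end{equation}
For non-interacting electrons and two channels, Levitov and Lesovik \cite{LL} found
\begin{equation}\label{LL}
F(s)=\int\frac{dp}{2\pi}\log\Big(1+\cT(p)\big[n_1(1-n_2)(e^{-s}-1)+n_2(1-n_1)(e^{s}-1)\big]\Big).
\end{equation}
Here $\cT$ is the transmission probability, $n_j(p)=(e^{\beta_j(p-\mu_j)}+1)^{-1}$, and $q$ is the charge gained by the first reservoir.

The non-interacting case is well understood. Determinant formulae for the generating function are given in \cite{Klich,ABGK}, and the limit (\ref{F}) is proved for quasi-free models in \cite{JOPP}. Bernard and Doyon \cite{BD} derived (\ref{LL}) in the stationary state of the resonant-level model, for both measurements. They left aside the convergence of a series that enters the stationary limit, and they proposed a perturbative extension to the interacting resonant-level model. With interactions, the rigorous results known to us are all perturbative. Stationary states are constructed at weak coupling or weak interaction in \cite{JP,FMU,CMP}. The closest results on large deviations are those of De Roeck \cite{DR} for heat in the spin-boson model, and of Benoist, Bruneau, Jak\v si\'c, Panati and Pillet \cite{SF} for entropy production in the spin-fermion model; see also the review \cite{review}. They hold on a bounded interval of counting fields, for a coupling that must be taken smaller as the interval grows. At strong interaction there are exact formulae at special points, such as the self-dual point \cite{CBS}, which rest on non-rigorous arguments.

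In this paper we treat the charge statistics without any small parameter. We first show that, starting from decoupled reservoirs, the limit (\ref{F}) exists for all real $s$ and for an arbitrary interaction at the dot. Under non-degeneracy conditions we then prove that, in the stationary state and for both measurements,
\[
P(s,t)=A(s)\,e^{tF(s)}\big(1+O(e^{-\delta t})\big),
\]
where $A>0$ and $F$ are analytic on the whole real line and $F''>0$. In particular there is no dynamical phase transition at positive temperature. For the projective measurement we deduce
\begin{equation}\label{local}
\Pi_q(t)=\frac{A(s)}{\sqrt{2\pi tF''(s)}}\;e^{tF(s)-sq}\,\big(1+O(t^{-1})\big),\qquad\text{where } F'(s)=q/t .
\end{equation}
The precise statement is Theorem \ref{main}. At $U=0$ it supplies the convergence left open in \cite{BD}.

Several ingredients come from earlier work. Transfer operators for counting statistics, and the use of an exponential weight (a complex translation of the energy) to expose their resonances, are due to Jak\v si\'c, Pillet and their collaborators \cite{JP,JOPP,EF2}. Expanding observables in Wick products is close to the hierarchical equations of motion \cite{JZY}. Our bound on the essential norm is an analogue of the HVZ theorem for massive fields \cite{DG}, and the Perron-Frobenius strategy follows the theory of positive maps \cite{EHK}. What replaces perturbation theory is the combination of this bound with positivity (Proposition \ref{growth}), together with an irreducibility argument based on Gaussian integration by parts (Proposition \ref{irr}).

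Section \ref{sec2} defines the models, constructs the transfer operator and establishes the approach to the stationary state. Section \ref{sec3} contains the main theorem, the fluctuation relation and the Levitov-Lesovik formula. The point-like limit is treated in Appendix \ref{app}.

\section{Non-equilibrium stationary state of an interacting dot}\label{sec2}

\subsection{General discussion: models and hypotheses}

We take $r$ channels of chiral fermions $\psi_j(x)$ on $[-L,L]$, with periodic boundary conditions and Hamiltonian $H_0=-i\sum_j\int dx\,\psi_j^\dag\partial_x\psi_j$. The charge $Q$ is the number of fermions in the channels that make up the first reservoir. The dot has modes $d_1,\dots,d_m$, which generate a full matrix algebra $\cD_0$. It sees the channels through
\[
c_j=\int dx\,\varphi(x)\psi_j(x),
\]
where $\varphi\neq0$ is real, square integrable and compactly supported. The Hamiltonian is $H=H_0+V$, with $V$ an even Hermitian polynomial in the $c_j$, the $d_k$ and their adjoints. We use labels $\alpha=(j,\pm)$, with $\psi_{j,+}=\psi_j^\dag$, $\psi_{j,-}=\psi_j$ and $-\alpha=(j,\mp)$, and likewise for $c_\alpha$. Then
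\[
V=H_d+\sum_I c_I\,v_I,\qquad H_d,\,v_I\in\cD_0,\qquad [Q,c_I]=q_I\,c_I,
\]
where $c_I$ runs over the non-empty ordered products of distinct $c_\alpha$. As in \cite{BD} we consider two kinds of impurity.

\medskip\noindent$\bullet$ {\bf Spread impurity.} The profile $\varphi$ is fixed and $V$ is arbitrary. The main example is the interacting resonant-level model,
\begin{equation}\label{IRLM}
V=\frac{\tau}{\sqrt2}\big((c_1+c_2)^\dag d+{\rm h.c.}\big)+\epsilon\,d^\dag d+U\big(d^\dag d-\tfrac12\big)\big(c_1^\dag c_1+c_2^\dag c_2\big).
\end{equation}

\noindent$\bullet$ {\bf Point-like impurity.} Here $V=H_d+\sum_{j,k}(\tau_{jk}c_j^\dag d_k+{\rm h.c.})$ with $H_d$ arbitrary. We take $\int\varphi=1$, replace $\varphi$ by $\varphi^{[a]}(x)=a^{-1}\varphi(x/a)$, and let $a\to0$. The main example is the Anderson model, with two channels in each reservoir,
\begin{equation}\label{AM}
V=\sum_{\sigma=\uparrow,\downarrow}\Big[\frac{\tau}{\sqrt2}\big((c_{1\sigma}+c_{2\sigma})^\dag d_\sigma+{\rm h.c.}\big)+\epsilon\,d_\sigma^\dag d_\sigma\Big]+U\,d_\uparrow^\dag d_\uparrow d_\downarrow^\dag d_\downarrow .
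\end{equation}
Keeping one spin component gives the point-like resonant-level model of \cite{BD}.

\medskip
Some of our results use the following conditions.
\begin{itemize}
\item[(H1)] For a spread impurity, the Fourier transform $\hat\varphi$ has no real zero. (Nothing is required of a point-like impurity.)
\item[(H2)] The only unital subalgebra of $\cD_0$ that contains all $v_I$ and is stable under $[H_d,\cdot\,]$ is $\cD_0$.
\item[(H3)] If $\theta\notin2\pi\Z$, no automorphism of $\cD_0$ commutes with $[H_d,\cdot\,]$ and maps every $v_I$ to $e^{i\theta q_I}v_I$.
\end{itemize}
Condition (H1) holds for instance if $\varphi\propto e^{-x}$ on $[0,1]$. Without it, (\ref{IRLM}) can have a bound state already at $U=0$. Condition (H2) says that no part of the dot decouples. Condition (H3) fails, for example, if charge can only be transferred in pairs. Both (H2) and (H3) hold in (\ref{IRLM}) and (\ref{AM}) for all $\tau\ne0$, $\epsilon$ and $U$. Indeed, each dot mode and its adjoint occur among the $v_I$, and the same $v_I$ occurs with $q_I=1$ and with $q_I=0$.

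The system is prepared at a time $t_0\le0$ in a product state $\rho_{\rm in}$. The dot is in an even state $\rho_d$, and channel $j$ is thermal, with inverse temperature $0<\beta_j<\infty$ and chemical potential $\mu_j$. We write $\omega$ for the product state in which $\rho_d$ is the normalised trace; it is quasi-free. Limits are taken in the order $L\to\infty$, then $a\to0$ for a point-like impurity, then $t_0\to-\infty$, and finally $t\to\infty$.

Let $\Gamma_t(X)=e^{itH_0}Xe^{-itH_0}$. For $z\in\C$ put $V_z=H_d+\sum_Ie^{zq_I}c_Iv_I$, so that $H_z=H_0+V_z$ is $e^{zQ}He^{-zQ}$. The operator $W_t(z)=e^{itH_0}e^{-itH_z}$ solves $\partial_tW_t=-i\Gamma_t(V_z)W_t$, and $W_t(z)^{-1}=W_t(-\bar z)^\dag$. We define
\begin{equation}\label{T}
T_t(z,z')X=e^{itH_z}Xe^{-itH_{z'}}=W_t(z)^{-1}\,\Gamma_t(X)\,W_t(z'),\qquad T_t(s)=T_t(-\tfrac s2,\tfrac s2).
\end{equation}
Thus $T_t(0)$ is the Heisenberg evolution, and $T_t(s)1=e^{-sQ/2}e^{sQ(t)}e^{-sQ/2}$. We set
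\[
Z_t(s)=\omega\big(T_t(s)1\big).
\]
By its Dyson series, $W_t(z)$ is a bounded operator supported in a finite interval, and it does not depend on $L$ once $L$ is large. The thermal states converge on such operators because their two-point functions do. The limit $L\to\infty$ therefore amounts to reading (\ref{T}) in the $C^*$-algebra of fermions on the line, and we do so from now on.

\subsection{The transfer operator}

\subsubsection{Wick-ordered observables}

For $f\in L^2(\R;\C^{2r})\oplus\C^{2m}$, let $\Phi(f)$ be $\sum_\alpha\int dx\,f_\alpha(x)\psi_\alpha(x)$ plus the corresponding linear combination of the $d_k^\dag$ and $d_k$. We call $f$ a lead function, and $\Phi(f)$ a lead field, if the dot part vanishes. In particular $c_\alpha=\Phi(\varphi_\alpha)$, where $\varphi_\alpha$ is $\varphi$ placed in the component $\alpha$. We have $\Gamma_t\Phi(f)=\Phi(S_tf)$, where $(S_tf)_\alpha(x)=f_\alpha(x+t)$ and $S_t$ fixes the dot part.

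Fix $0<\gamma<\pi/\max_j\beta_j$ and let
\[
\fk=L^2(\R,e^{2\gamma x}dx;\C^{2r})\oplus\C^{2m}.
\]
On lead functions, $S_t$ is $e^{-\gamma t}$ times a unitary operator of $\fk$. From now on the argument $f$ of a field satisfies $e^{\gamma|x|}f_\alpha\in L^2$, and $\cP$ is the algebra of polynomials in these fields.

The two-point function of $\omega$ pairs the components $\alpha$ and $-\alpha$ through a Fourier multiplier with symbol $n_j(\pm p)$ or $1-n_j(\pm p)$. These symbols are bounded, analytic and nowhere zero for $|\im p|\le\gamma$. Hence
\[
l_f(g)=\omega(\Phi(f)\Phi(g)),\qquad l'_f(g)=\omega(\Phi(g)\Phi(f))
\]
extend to bounded linear forms on $\fk$.

Let $\fF$ be the antisymmetric Fock space over $\fk$. We identify the Wick product ${:}\Phi(f_1)\cdots\Phi(f_k){:}$, taken with respect to $\omega$, with $f_1\wedge\dots\wedge f_k$. Then $\cP$ is a dense subspace of $\fF$, the unit $1$ is the vacuum, and $\omega$ is the vacuum component. The free evolution $\Gamma_t$ is the second quantisation of $S_t$, so it is $e^{-\gamma tN}$ times a unitary, where $N$ counts the lead factors. The gauge transformation $g_\chi X=e^{i\chi Q}Xe^{-i\chi Q}$, $\chi\in\R$, is unitary on $\fF$ and preserves $\omega$, and
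\begin{equation}\label{gauge}
g_\chi\,T_t(z,z')\,g_\chi^{-1}=T_t(z+i\chi,z'+i\chi).
\end{equation}

Let $b^\dag(f)=f\wedge\cdot\,$, and let $b(l)$ be the contraction with $l\in\fk^*$. These operators have norms $\|f\|$ and $\|l\|$. For $A,X\in\cP$ of parities $|A|,|X|$, put $A^\sL X=AX$ and $A^\sR X=(-1)^{|A||X|}XA$. Wick's theorem gives
\begin{equation}\label{LR}
\Phi(f)^\sL=b^\dag(f)+b(l_f),\qquad \Phi(f)^\sR=b^\dag(f)-b(l'_f).
\end{equation}
Thus all $A^\sL$ and $B^\sR$ are bounded on $\fF$, and they commute in the graded sense. We shall use three facts.

\medskip\noindent(F1) {\it If $\rho\in\fF^*$, $\xi\in\fF$ and $\rho(A^\sL B^\sR\xi)=0$ for all $A,B\in\cP$, then $\rho=0$ or $\xi=0$.} The forms $l_f+l'_f=\{\Phi(f),\Phi(\cdot)\}$ are dense in $\fk^*$. By (\ref{LR}), the closed span of the $A^\sL B^\sR$ is then an algebra containing every $b(l)$ and every $b^\dag(f)$. It therefore acts irreducibly.

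\medskip\noindent(F2) {\it Let $\cG\subset\cP$ be generated by $\cD_0$ and by the lead fields whose components are translates of $e^{-x^2}$. The forms $X\mapsto\omega(BX)$, $B\in\cG$, separate the points of $\fF$. Moreover, for $B\in\cG$ and all bounded operators $Y\ge0$ in the $C^*$-algebra,}
\begin{equation}\label{KMS}
\omega(BYB^\dag)\le C_B^2\,\omega(Y).
\end{equation}
The Fourier transform of a Gaussian and the above symbols have no zeros, so the corresponding $l_f$ separate the points of $\fk$. Taking for $B$ a Wick product gives the exterior products of these forms, which proves the first claim. For the second, $\omega$ is a KMS state for the flow generated by the thermal weights, and $B$ is an entire analytic element for this flow. In the GNS representation with cyclic vector $\Omega$ one therefore has $B^\dag\Omega=B'\Omega$ with $B'$ in the commutant \cite[Sections 2.5 and 5.3]{BR}. This gives (\ref{KMS}) with $C_B=\|B'\|$.

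A consequence of (F2) is that, if a sequence of polynomials converges both in operator norm and in $\fF$, the first limit determines the second. We identify the two limits.

\medskip\noindent(F3) {\it Let $\cC$ be the closure in $\fF$ of the sums of squares $\sum_iA_i^\dag A_i$, $A_i\in\cP$. Let $\cC^*$ be the set of forms in $\fF^*$ that are non-negative on $\cC$. Then $\cC$ spans a dense subspace and $\cC^*$ separates points. In particular $\cC\cap(-\cC)=\{0\}$.} This follows from (F2) by polarisation, since $\omega(B\cdot B^\dag)\in\cC^*$. Note also that every product state $\rho_{\rm in}$ is in $\cC^*$.

\subsubsection{The semigroup and its essential norm}

We write $\|\cdot\|_{\rm ess}$ for the distance to the compact operators on $\fF$, and $\|A\|$ for the operator norm of an observable $A\in\cP$. For a point-like impurity, $T_t(z,z')$ is defined as the limit $a\to0$. Appendix \ref{app} shows that this limit exists in norm on $\fF$.

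\begin{propo}\label{semigroup}
For both kinds of impurity, $T_t(z,z')$ is a strongly continuous semigroup on $\fF$. It is norm analytic in $z$, $z'$ and the coefficients of $V$ (those of $H_d$, for a point-like impurity). Furthermore:
\begin{itemize}
\item[(a)] $T_t(-\bar z,z)$ preserves $\cC$.
\item[(b)] $\|T_t(z,z')\|_{\rm ess}\le e^{-\gamma t}\,\|T_t(z,z')\|$.
\item[(c)] Let $s\in\R$ and $-\re z=\re z'=s/2$. Then $Z_t(s)Z_t(-s)\ge1$ and
\[
\big|\omega\big(B\,T_t(z,z')A\big)\big|\le C_B\,\|A\|\,Z_t(s),\qquad A\in\cP,\ B\in\cG.
\]
\end{itemize}
\end{propo}

\proof Take first a spread impurity. The generator is that of $\Gamma_t$ plus the bounded operator $iV_z^\sL-iV_{z'}^\sR$, which gives continuity and analyticity. By the Dyson series, $W_t(z)$ and its adjoint are limits of polynomials $A$ for the norm $\|A\|+\|A^\sL\|+\|A^\sR\|$. Since $T_t(-\bar z,z)X=W_t(z)^\dag\Gamma_t(X)W_t(z)$, we obtain (a).

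For (b), note that $T_t=Y\Gamma_t$, where $Y$ is a norm limit of polynomials in the $b^\dag$ and $b$. It suffices to show that $\|Ye^{-\gamma tN}\|_{\rm ess}\le e^{-\gamma t}\|Ye^{-\gamma tN}\|$ when $Y$ is such a polynomial. Choose a finite-dimensional subspace $\fk_1\subset\fk$ containing the dot and all modes that appear in $Y$. Then $\fF=\fF_1\otimes\fF_2$, where $\fF_1$ and $\fF_2$ are the Fock spaces over $\fk_1$ and $\fk_1^\perp$, and
\[
Ye^{-\gamma tN}=\big(Y_1e^{-\gamma tN_1}\big)\otimes e^{-\gamma tN_2}.
\]
The part of this operator on the vacuum of $\fF_2$ has finite rank. The remaining part has norm $e^{-\gamma t}\|Y_1e^{-\gamma tN_1}\|=e^{-\gamma t}\|Ye^{-\gamma tN}\|$.

For (c), put $W=W_t(-\bar z)$ and $W'=W_t(z')$. Gauge invariance gives $\omega(W^\dag W)=\omega(W'^\dag W')=Z_t(s)$. By the Cauchy-Schwarz inequality and (\ref{KMS}),
\[
|\omega(BW^\dag\Gamma_t(A)W')|\le\|A\|\,\omega(BW^\dag WB^\dag)^{1/2}\,\omega(W'^\dag W')^{1/2}\le C_B\|A\|Z_t(s).
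\]
Likewise $1=\omega\big(W_t(-s/2)^\dag W_t(s/2)\big)\le Z_t(-s)^{1/2}Z_t(s)^{1/2}$.

For a point-like impurity, continuity and analyticity are proved in Appendix \ref{app}. Properties (a)--(c) pass to the norm limit, since $C_B$ does not depend on $a$. \cqfd

\subsection{The large-time limit and the stationary state}

\subsubsection{Existence of the growth rate}

We recall a standard result \cite[Corollary IV.2.11 and Theorem V.3.1]{EN}. Let $T_t$ be a strongly continuous semigroup with generator $G$ and finite growth bound $F=\lim t^{-1}\log\|T_t\|$, and assume that $\lim t^{-1}\log\|T_t\|_{\rm ess}<F$. Then the spectrum of $G$ on the line of real part $F$ is a non-empty finite set of eigenvalues $F+i\theta$, with spectral projections $E_\theta$ of finite rank. On the complementary invariant subspace, $T_t$ has a smaller growth bound. If the largest Jordan block of these eigenvalues has size $k+1$, it follows that
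\begin{equation}\label{expansion}
e^{-tF}T_t=t^kM(t)+o(t^k),\qquad M(t)=\sum_\theta e^{i\theta t}M_\theta,\qquad M_\theta=\frac{(G-F-i\theta)^k}{k!}E_\theta .
\end{equation}
The error is exponentially small if $k=0$. Since $M(t)E_\theta=e^{i\theta t}M_\theta$, the norm of $M(t)$ is bounded below. By Proposition \ref{semigroup}(b), all this applies to $T_t(z,z')$ whenever its growth bound is not $-\infty$.

\begin{propo}\label{growth}
Let $s\in\R$. For every $V$, the limit $F(s)=\lim_{t\to\infty}t^{-1}\log Z_t(s)$ exists and is finite. It is the growth bound of $T_t(s)$ and an eigenvalue of its generator. Moreover,
\begin{equation}\label{dom}
\|T_t(z,z')\|\le C\,Z_t(s)\quad\text{for all }t\ge0,\qquad\text{whenever }-\re z=\re z'=s/2 .
\end{equation}
In the expansion (\ref{expansion}) of $T_t(s)$, the operators $M(t)$, $t\in\R$, and $M_0$ preserve $\cC$, and $\omega(M_01)>0$.
\end{propo}

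\proof The growth bound $F$ of $T_t(s)$ is finite, because
\[
\|T_t(s)\|\ge Z_t(s)\ge Z_t(-s)^{-1}\ge\|T_t(-s)\|^{-1}.
\]
The $M_\theta$ span a finite-dimensional space of operators. By (F2) and the density of $\cP$, the norm on this space is equivalent to the maximum of finitely many seminorms $M\mapsto|\omega(B\,MA)|$, with $A\in\cP$ and $B\in\cG$. Proposition \ref{semigroup}(c) and (\ref{expansion}) then give $Z_t(s)\ge c\,t^ke^{tF}$ for large $t$. This proves the existence of the limit, and (\ref{dom}) for $T_t(s)$. For the other values of $z,z'$, the bound (\ref{dom}) is clear if the growth bound is less than $F$. Otherwise the same argument applies to the expansion of $T_t(z,z')$.

Choose $t_n\to\infty$ such that $e^{i\theta t_n}\to1$ for all $\theta$ in (\ref{expansion}). Then $M(t)$ is the limit of $t_n^{-k}e^{-(t+t_n)F}T_{t+t_n}(s)$. So $M(t)$ preserves $\cC$ and $\omega(M(t)1)\ge c$. The same holds for the time average of $M(t)$, which is $M_0$. In particular $M_0\ne0$, so $F$ is an eigenvalue. \cqfd

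\subsubsection{Irreducibility}

Let $T_t^+=e^{-tF(2\re z)}T_t(-\bar z,z)$. Let $T^-_t$ be a semigroup of the same form and with the same profile, but possibly with another $z$ and another $V$; the choice $V=0$ is allowed. By (\ref{expansion}) and (\ref{gauge}), both have polynomially bounded norms.

\begin{propo}\label{irr}
Assume (H1). Let $\rho_u\in\cC^*$ for $u\le0$, and $\xi_u\in\cC$ for $u\ge0$, be polynomially bounded families such that $\rho_uT^-_{v-u}=\rho_v$ and $T^+_{v-u}\xi_v=\xi_u$ for $u\le v$. Let $\cD$ be the smallest unital algebra that contains all $e^{zq_I}v_I$ and is stable under $[H_d,\cdot\,]$, for the data of $T^+$. If $\rho_0(\xi_0)=0$, then
\begin{equation}\label{null}
\rho_0(A^\sL B^\sR\xi_0)=0
\end{equation}
for all $A\in\cP$ and all $B$ in the algebra generated by $\cD$ and the lead fields. If (H2) also holds, then $\rho_0=0$ or $\xi_0=0$.
\end{propo}

\proof For $u\le v$, let $T(u,v)$ be the evolution given by $T^-$ at negative times and by $T^+$ at positive times. For non-zero times $u_1<\dots<u_k$ and bounded operators $B_i$ on $\fF$ of definite parity, we define the correlator
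\[
\rho_{-\Lambda}\big(T(-\Lambda,u_1)\,B_1\,T(u_1,u_2)\,B_2\cdots B_k\,T(u_k,\Lambda)\,\xi_\Lambda\big).
\]
It does not depend on $\Lambda\ge\max|u_i|$. It is polynomially bounded in the times, and continuous as long as their order is kept. We call $A^\sL$, $A\in\cP$, a left insertion. We shall show that all correlators vanish, for larger and larger classes of insertions.

\medskip\noindent{\it Step 1: left insertions.} Take first a spread impurity. Up to a positive factor, $T(-\Lambda,\Lambda)$ has the form $X\mapsto W^\dag\Gamma_{2\Lambda}(X)W$. With left insertions it becomes $X\mapsto W'^\dag\Gamma_{2\Lambda}(X)W$ for some $W'$. For every $\zeta\in\C$, the map
\[
X\mapsto(W+\zeta W')^\dag\,\Gamma_{2\Lambda}(X)\,(W+\zeta W')
\]
preserves $\cC$. Its four coefficients are products of the semigroups and of multiplications by the inserted polynomials or their adjoints. This positivity therefore persists in the point-like limit. Apply the map to $\xi_\Lambda$ and evaluate $\rho_{-\Lambda}$. The result is a non-negative polynomial in $\zeta,\bar\zeta$ whose constant term is $\rho_0(\xi_0)=0$. Its linear terms must vanish, so all correlators of left insertions vanish.

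\medskip\noindent{\it Step 2: integration by parts.} Let $\partial_\alpha$ be the odd derivation with $\partial_\alpha c_{\alpha'}=\delta_{\alpha\alpha'}$ and $\partial_\alpha\cD_0=0$. Let $f$ be a lead function, let $l\in\fk^*$ vanish on the dot, and let $A$ be a polynomial in the $c_\alpha$ and the dot modes. From (\ref{LR}) we get the graded commutators
\begin{equation}\label{comm}
[b^\dag(f),A^\sR\}=-\sum_\alpha\omega(\Phi(f)c_\alpha)\,(\partial_\alpha A)^\sR,\qquad
[b(l),A^\sR\}=\sum_\alpha l(\varphi_\alpha)\,(\partial_\alpha A)^\sR .
\end{equation}
The graded commutator of $b^\dag(f)$ or $b(l)$ with a left insertion is again a left insertion. For either semigroup $T=T^\pm$, with $K=iV_{-\bar z}^\sL-iV_z^\sR$, Duhamel's formula gives
\begin{equation}\label{pull}
\begin{aligned}
T_t\,b^\dag(f)&=b^\dag(S_tf)\,T_t+\int_0^tdv\;T_v\,[K,b^\dag(S_{t-v}f)]\,T_{t-v},\\
b(l)\,T_t&=T_t\,b(lS_t)+\int_0^tdv\;T_v\,[b(lS_v),K]\,T_{t-v}.
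\end{aligned}
\end{equation}
These identities remain true for a point-like impurity, with $\varphi=\delta$ in the commutators. Indeed $\partial_\alpha V_z$ is then a dot operator independent of $a$, and the scalar coefficients converge in $L^2_{\rm loc}(dv)$ as $a\to0$.

Put $J_\alpha=\partial_\alpha V_z$, using the data of $T^-$ at negative times and those of $T^+$ at positive times. We call right insertions the $J_\alpha^\sR$ and the $\Phi(f)^\sR$ with $f$ a lead function. We claim that all correlators of left and right insertions vanish. We argue by induction on the number $k$ of right insertions, the case $k=0$ being Step 1.

Fix a correlator with $k$ right insertions. Let $Y_\alpha(v)$ be its value after an extra insertion of $J_\alpha^\sR$ at time $v$. Now insert instead $\Phi(f)^\sL=b^\dag(f)+b(l_f)$ at a fixed new time $u$. The result is zero by the induction hypothesis. Use (\ref{pull}) to move $b^\dag(f)$ to the time $-\Lambda$, and $b(l_f)$ to the time $\Lambda$. The two boundary terms are bounded by $e^{-\gamma\Lambda}$ times a polynomial in $\Lambda$, so they disappear as $\Lambda\to\infty$. The commutators with $V_{-\bar z}^\sL$, with the left insertions and with the inserted $\Phi(\cdot)^\sR$ all give correlators with at most $k$ right insertions, which vanish. There remain the commutators with $V_z^\sR$ and with the inserted $J^\sR$. By (\ref{comm}) and the invariance of $\omega$ under $\Gamma_t$, we obtain
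\begin{equation}\label{SD}
\sum_\alpha\int\omega\big(\Phi(S_uf)\Phi(S_v\varphi_\alpha)\big)\;m_\alpha(dv)=0,\qquad
m_\alpha(dv)=\pm iY_\alpha(v)\,dv+\sum_i\pm y_{\alpha i}\,\delta_{u_i}(dv).
\end{equation}
The last sum runs over the inserted $J^\sR$, and $y_{\alpha i}$ is the correlator in which the one at time $u_i$ is replaced by $(\partial_\alpha J)^\sR$. The signs are piecewise constant in $v$ and do not depend on $f$.

Let $f$ run over the translates of a Gaussian in the component $-\alpha$. Then (\ref{SD}) says that the convolution of the tempered measure $m_\alpha$ with a Schwartz function vanishes. The Fourier transform of this function is the product of a Gaussian, a Fermi factor and $\hat\varphi(\pm p)$, where $\hat\varphi=1$ in the point-like case. By (H1) it has no real zero, so $m_\alpha=0$. The absolutely continuous and atomic parts of $m_\alpha$ vanish separately. Hence all $y_{\alpha i}$ are zero, and by continuity $Y_\alpha(v)=0$ for $v\ne0,u_i$.

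Finally, insert $\Phi(f)^\sR=b^\dag(f)-b(l'_f)$ and move $b^\dag$ and $b$ in the same way. Only the $Y_\alpha(v)$, the $y_{\alpha i}$ and correlators with at most $k$ right insertions appear, so the result is zero. This completes the induction.

By letting positive times coalesce in any order, we may now insert $B^\sR$ at positive times, for any $B$ in the algebra generated by the lead fields and the $J_\alpha$. This algebra contains every $e^{zq_I}v_I$. For a point-like impurity these are the $J_\alpha$ themselves. For a spread impurity, the algebra is stable under each $\partial_\alpha$, which is a multiple of the graded commutator with $c_{-\alpha}$. Applying these derivations to the $J_\alpha$ extracts the $e^{zq_I}v_I$, by descending induction on the length of $I$.

\medskip\noindent{\it Step 3: the dot Hamiltonian.} Let $\cD'$ be a graded algebra of dot operators that contains the $e^{zq_I}v_I$. Suppose that all correlators still vanish when the $B^\sR$, $B\in\cD'$, are also allowed at positive times. We show that the $[H_d,B]^\sR$ may be allowed as well.

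Let $T^\flat_t$ and $W^\flat_t$ denote $T_t(-\bar z,z)$ and $W_t(z)$ with $H_d$ removed. Then $T^\flat_tB^\sR=B_t^\sR T^\flat_t$, where $B_t=(W_t^\flat)^{-1}BW_t^\flat$. By the Dyson series, $B_t^\sR$ is a norm limit of allowed insertions, and $B_t^\sR\to B^\sR$ as $t\to0$. For a point-like impurity this follows from the last paragraph of Appendix \ref{app}. Also $T^+_t=T_t^\flat+t\,(iH_d^\sL-iH_d^\sR-F)+o(t)$ strongly. Therefore
\[
T_t^+B^\sR-B_t^\sR\,T_t^+=it\,[H_d,B]^\sR+o(t)
\]
strongly. Insert this identity in a correlator, divide by $t$ and let $t\to0$. Induction on the number of insertions of the new type shows that all these correlators vanish.

Repeating this step and taking products, we reach all of $\cD$. Letting the times tend to $0^+$ gives (\ref{null}). Under (H2) we have $\cD=\cD_0$, and the last assertion follows from (F1). \cqfd

We shall also use (\ref{null}) for $2\times2$ matrices with entries in $\fF$. In that setting $z$ is a diagonal matrix, a real diagonal matrix may be added to $H_d$, and $\cC$ is the closure of the sums of squares of matrices of polynomials. The proof is unchanged. Each entry obeys (\ref{pull}), the left insertions are arbitrary matrices of polynomials, and the right insertions are diagonal, so that $\cD\subset\cD_0\oplus\cD_0$.

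\subsubsection{Spectral gap and approach to the stationary state}

\begin{propo}\label{PF}
Assume (H1) and (H2). For every real $s$ there are a rank-one projection $E(s)$ and a number $\delta>0$ such that
\[
e^{-tF(s)}\,T_t(s)=E(s)+O(e^{-\delta t}).
\]
The vector $h_s=E(s)1$ is a non-zero element of $\cC$. There is a state $\rho_{\rm stat}\in\cC^*$ such that, for every product state $\rho_{\rm in}$, we have $\rho_{\rm in}T_t(0)=\rho_{\rm stat}+O(e^{-\delta t})$ in $\fF^*$. Finally, $\rho_{\rm in}(h_s)>0$ and $\rho_{\rm stat}(g_\chi h_s)>0$ for all real $s$ and $\chi$.
\end{propo}

\proof Let $T^\pm_t=e^{-tF(s)}T_t(s)$ and use the expansion (\ref{expansion}). By Proposition \ref{growth}, $M_01\in\cC$ and $\omega M_0\in\cC^*$ are non-zero, and both are invariant under $T^\pm$. If $k\ge1$ then $M_0^2=0$, so their pairing vanishes. This contradicts Proposition \ref{irr}. Hence $k=0$, and $M(t)$ is a bounded group on the finite-dimensional range of the projection $E=M(0)$.

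The cone $\cK=\cC\cap{\rm Ran}\,E=E\,\cC$ is closed, contains no line and spans ${\rm Ran}\,E$. By (F3), ${\rm Ran}\,E$ is the complexification of the real span of $\cK$. Suppose that its dimension is at least two. Then $\cK$ has a non-zero boundary point $\xi$ in its real span, and there is a non-zero supporting linear form at $\xi$. Composing this form with $E$, we obtain a non-zero $\rho\in\cC^*$ with $\rho=\rho E$ and $\rho(\xi)=0$. The families $\rho_u=\rho M(u)$ and $\xi_u=M(-u)\xi$ then contradict Proposition \ref{irr}. So $E$ has rank one, and $M(t)=M_0=E$.

At $s=0$ we have $T_t(0)1=1$ and $F(0)=0$. Thus $E(0)X=\rho_{\rm stat}(X)1$ for some form $\rho_{\rm stat}$, which is a state because it is a limit of states. The form $\rho_{\rm in}$ is invariant under $\Gamma_t$. By (\ref{gauge}), the form $\rho_{\rm stat}g_\chi$ is invariant under $T_t(-i\chi,-i\chi)$. Taking these semigroups for $T^-$ in Proposition \ref{irr}, with $\xi_u=h_s$, gives the last assertion. \cqfd

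\section{Transferred charges and the large deviation function}\label{sec3}

\subsection{Definitions and general comments}

The state at time $0$ is $\rho=\rho_{\rm in}T_{|t_0|}(0)$, and (\ref{P}) becomes
\begin{equation}\label{Pchi}
P_\chi(s,t)=\rho\big(g_\chi T_t(s)1\big).
\end{equation}
The vector $T_t(s)1$ belongs to $\fF$. Under (H1) and (H2), Proposition \ref{PF} therefore shows that the limit $t_0\to-\infty$ exists, and that it is given by (\ref{Pchi}) with $\rho=\rho_{\rm stat}$.

In each of the limits $L\to\infty$, $a\to0$ and $t_0\to-\infty$, the characteristic function $P(i\lambda,t)$ converges to an entire function of $\lambda$. By L\'evy's continuity theorem, the limiting $P(s,t)$ is thus the generating function of a probability distribution $\Pi_q(t)$ on $\Z$.

\subsection{Complex counting fields}

To extract $\Pi_q(t)$ we need to control $T_t(s)$ away from the real axis.

\begin{propo}\label{aper}
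Assume (H1)--(H3). If $s$ and $\theta$ are real and $\theta\notin2\pi\Z$, the growth bound of $T_t(s+i\theta)$ is strictly less than $F(s)$.
\end{propo}

\proof Put $z_1=s/2$, $z_2=s/2+i\theta$ and $F=F(s)$. By (\ref{gauge}), $T_t(s+i\theta)$ is unitarily equivalent to $T_t(-\bar z_1,z_2)$. By (\ref{dom}) and Proposition \ref{PF}, the four semigroups $e^{-tF}T_t(-\bar z_j,z_k)$ are bounded. Suppose that the claim is false. Then the generator of $T_t(-\bar z_1,z_2)$ has an eigenvalue $F+i\vartheta$.

Set $\vartheta_1=0$ and $\vartheta_2=\vartheta$, and consider the semigroup on $2\times2$ matrices
\[
({\bf T}_tX)_{jk}=e^{-tF+it(\vartheta_j-\vartheta_k)}\;T_t(-\bar z_j,z_k)\,X_{jk}.
\]
It is built from the Hamiltonian ${\rm diag}(H_{z_1}+\vartheta_1,H_{z_2}+\vartheta_2)$, so it preserves the matrix cone $\cC$. By (\ref{expansion}), its time average converges to a finite-rank projection ${\bf E}$ onto its fixed points, and ${\bf E}$ also preserves $\cC$. The cone $\cK=\cC\cap{\rm Ran}\,{\bf E}$ contains $h={\rm diag}(h_s,g_\theta h_s)$.

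The $(1,2)$ entry of ${\bf E}$ is not zero. Applying ${\bf E}$ to a suitable Hermitian off-diagonal matrix of polynomials, we obtain an off-diagonal $X\neq0$ in the real span of $\cK$. We have $X\notin\cK$: otherwise conjugation by ${\rm diag}(1,-1)$ would give $-X\in\cK$ as well. Hence there is a largest $c\ge0$ such that $\xi=h+cX\in\cK$, and $\xi$ is a boundary point of $\cK$. As in Proposition \ref{PF}, there is a non-zero $\rho=\rho{\bf E}\in\cC^*$ with $\rho(\xi)=0$. The matrix form of (\ref{null}) then applies, with $T^\pm={\bf T}$.

By (H2), the algebra $\cD\subset\cD_0\oplus\cD_0$ projects onto each factor. Since $\cD_0$ is simple, $\cD$ is either the whole direct sum or the graph of an automorphism. Such an automorphism would commute with $[H_d,\cdot\,]$ and map $v_I$ to $e^{i\theta q_I}v_I$, which (H3) forbids. So we may take $A$ and $B$ in (\ref{null}) supported in a single diagonal entry. Both diagonal entries of $\xi$ are non-zero, so (F1) gives $\rho_{11}=\rho_{22}=0$. A positive form that vanishes on the diagonal is zero, by the Cauchy-Schwarz inequality. This is a contradiction. \cqfd

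\subsection{The large deviation function}

\begin{theo}\label{main}
Consider a spread or point-like impurity, with arbitrary couplings, arbitrary chemical potentials and arbitrary positive temperatures.
\begin{itemize}
\item[(i)] If $t_0=0$ and $\rho_d>0$, the limit (\ref{F}) exists for every real $s$ and equals the function $F(s)$ of Proposition \ref{growth}. This function is convex, and analytic outside a discrete set.
\item[(ii)] Assume (H1) and (H2). Then $F$ is analytic on $\R$. It is also jointly analytic in $s$ and the coefficients of $V$ (those of $H_d$, for a point-like impurity). In the stationary state, and in every product state,
\begin{equation}\label{sharp}
P_\chi(s,t)=A_\chi(s)\,e^{tF(s)}\big(1+O(e^{-\delta t})\big),
\end{equation}
where $A_\chi$ is analytic and strictly positive on $\R$. For each compact interval, this holds with some $\delta>0$, uniformly in $\chi\in\R$ and in $s$ in a complex neighbourhood of the interval. In particular $P$ and $\widehat P$ both have the large deviation function $F$, with amplitudes $A=\int_0^{2\pi}\frac{d\chi}{2\pi}A_\chi$ and $A_0$. Under $\Pi_q(t)$, the current $q/t$ satisfies a large deviation principle on $\R$ with rate function $x\mapsto\sup_{s\in\R}(sx-F(s))$.
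\item[(iii)] Assume also (H3). Then $F''>0$ on $\R$, and (\ref{local}) holds uniformly for $q/t$ in compact subsets of the open interval $F'(\R)$. The variable $(q-tF'(0))/\sqrt t$ converges in law to a centred Gaussian of variance $F''(0)$.
\end{itemize}
All these conclusions hold, for every $\tau\neq0$, $\epsilon$ and $U$, in the interacting resonant-level model (\ref{IRLM}) with a profile satisfying (H1), and in the point-like Anderson model (\ref{AM}).
\end{theo}

\proof (i) We have $\rho_{\rm in}g_\chi=\rho_{\rm in}$, and $c\,\omega\le\rho_{\rm in}\le C\omega$ on $\cC$. So the limit is $F(s)$. It is a finite limit of convex functions, hence convex and continuous. By Proposition \ref{growth}, $e^{F(s)}$ is an eigenvalue of $T_1(s)$ lying outside the essential spectral radius. For $s$ near a real $s_0$, the eigenvalues of $T_1(s)$ near $e^{F(s_0)}$ are the roots of a monic polynomial with analytic coefficients \cite[Section VII.1]{Kato}. In a small punctured neighbourhood of $s_0$, they form finitely many analytic branches that do not meet. The continuous function $e^{F(s)}$ follows one branch on each side of $s_0$.

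(ii) By Proposition \ref{PF}, $e^{F(s_0)}$ is a simple eigenvalue of $T_1(s_0)$, and the rest of the spectrum lies in a smaller disc. By analytic perturbation theory this persists for nearby complex values of $s$ and of the coefficients, with an analytic eigenvalue $e^{F(s)}$ and an analytic projection $E(s)$. This projection commutes with $T_t(s)$, which acts on its range as $e^{tF(s)}$. The estimate of Proposition \ref{PF} thus holds uniformly near $s_0$. Inserting it in (\ref{Pchi}) gives (\ref{sharp}) with $A_\chi(s)=\rho(g_\chi E(s)1)$, which is positive for real $s$ by Proposition \ref{PF}. Since $F$ is finite and differentiable on $\R$, the G\"artner-Ellis theorem \cite[Theorem 2.3.6]{DZ} gives the large deviation principle.

(iii) The function $F$ is not affine. Otherwise $T_1(i\theta)$ would have an eigenvalue of modulus one for small real $\theta$, against Proposition \ref{aper}. We now use a classical argument of Marcinkiewicz type. Suppose that $F''(s_0)=0$. Then
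\[
F(s_0+w)=F(s_0)+F'(s_0)\,w+c\,w^k+O(w^{k+1}),\qquad k\ge3,\quad c\in\R\setminus\{0\}.
\]
The inequality $|P(s+i\theta,t)|\le P(s,t)$ gives $\re F(s+i\theta)\le F(s)$ for small $\theta$. Hence $c\,\re(w^k)\le c\,(\re w)^k$ for all $|w|=1$. This fails at $w=e^{2\pi i/k}$ if $c>0$, and at $w=e^{\pi i/k}$ if $c<0$. So $F''>0$.

Choose $s$ with $F'(s)=q/t$ and write
\[
\Pi_q(t)=\int_{-\pi}^{\pi}\frac{d\theta}{2\pi}\;e^{-(s+i\theta)q}\,P(s+i\theta,t).
\]
Fix a small $\theta_0>0$. For $\theta_0\le|\theta|\le\pi$, Proposition \ref{aper} gives $|P(s+i\theta,t)|\le Ce^{t(F(s)-\delta)}$. The constants are uniform for $s$ in a compact set, by the semigroup property and the norm continuity of $T_t$ in the counting field. For $|\theta|\le\theta_0$ we use (\ref{sharp}) and
\[
F(s+i\theta)-F(s)-i\theta\,q/t=-\tfrac12F''(s)\,\theta^2+O(\theta^3).
\]
Laplace's method then gives (\ref{local}). The Gaussian limit follows from (\ref{sharp}) at $s=i\lambda/\sqrt t$, since $A(0)=1$. \cqfd

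For a point-like impurity, we note that the functions $F^{[a]}$ of the spread impurities satisfy
\begin{equation}\label{Fa}
\lim_{a\to0}F^{[a]}(s)=F(s),\qquad s\in\R .
\end{equation}
Indeed, $T_1(s)$ converges in norm as $a\to0$, and the spectral radius $e^{F(s)}$ of the limit is an isolated eigenvalue.

\subsection{Fluctuation relation}

\begin{propo}
Suppose that all channels have the same inverse temperature $\beta$. Let the chemical potential be $\mu_1$ in the channels counted by $Q$, and $\mu_2$ in the others. If $V$ has real coefficients and conserves the total number of fermions, as in (\ref{IRLM}) and (\ref{AM}), then
\[
F(s)=F(s_*-s)\quad\text{for all }s\in\R,\qquad s_*=\beta(\mu_1-\mu_2).
\]
\end{propo}

\proof By (\ref{Fa}) we may assume that the impurity is spread. Take $L$ finite, $t_0=0$ and $\rho_d\propto\exp(\beta\mu_2\sum_kd_k^\dag d_k)$. Choose the phases of the momentum modes so that each $c_j$ is a real combination of them. In the occupation basis $H$ is then real, so $\pi_{kj}=|\langle k|e^{-itH}|j\rangle|^2$ is symmetric.

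Let $w_j$ be the weights of $\rho_{\rm in}$, and let $\Delta H_0$ and $\Delta Q$ be the changes of $H_0$ and $Q$ from $j$ to $k$. When $\pi_{kj}\ne0$, particle conservation gives $w_k=w_j\,e^{-\beta\Delta H_0+s_*\Delta Q}$. Exchanging $j$ and $k$ and using Jensen's inequality, we find
\[
P(s_*-s,t)=\sum_{j,k}w_j\pi_{kj}\,e^{s\Delta Q-\beta\Delta H_0}\ \ge\ P(s,t)\,e^{-\beta\mathcal E/P(s,t)},\qquad
\mathcal E=\sum_{j,k}w_j\pi_{kj}\,e^{s\Delta Q}\Delta H_0 .
\]
With $W=W_t(s/2)$, the commutator $[H_0,W]=WV_{s/2}-\Gamma_t(V_{s/2})W$ is bounded. So the sum $\mathcal E$ converges absolutely, and
\[
\mathcal E=\rho_{\rm in}\big(W^\dag[H_0,W]\big)=\rho_{\rm in}\big(V_{s/2}^\sR\,T_t(s)1-T_t(s)V_{s/2}\big).
\]
Now let $L\to\infty$. By (\ref{dom}), $|\mathcal E|\le CP(s,t)$ uniformly in $t$. Hence $F(s_*-s)\ge F(s)$, and replacing $s$ by $s_*-s$ gives equality. \cqfd

\subsection{Levitov-Lesovik formula}

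It remains to identify $F$ when $U=0$. For this we use the scattering argument of \cite{JOPP}.

\begin{propo}
In the resonant-level model with $\tau\neq0$, either point-like or spread with (H1), the function $F$ is given by (\ref{LL}) for all real $s$, with
\[
\cT(p)=\frac{(\im\Sigma(p))^2}{|p-\epsilon-\Sigma(p)|^2},\qquad
\Sigma(p)=-i\tau^2\int_0^\infty du\,e^{ipu}\int dx\,\varphi(x+u)\varphi(x).
\]
For the point-like impurity, $\Sigma=-i\tau^2/2$.
\end{propo}

\proof Take a spread impurity. Let $\sh$ be the one-particle Hamiltonian, $\sq$ the projection on the first channel, and $\sn$ the occupation operator of $\omega$. Write $X_u=e^{iu\sh}Xe^{-iu\sh}$. Then $\sq_t-\sq=\int_0^tdu\,\sj_u$, where $\sj=i[\sh,\sq]$ has finite rank. Since $\im\Sigma=-\tau^2|\hat\varphi|^2/2<0$, the spectrum of $\sh$ is purely absolutely continuous. The coupling has finite rank, so the wave operators map the leads unitarily onto the whole one-particle space. The scattering matrix ${\sf S}(p)$ is $1$ in the odd channel and $(p-\epsilon-\bar\Sigma)/(p-\epsilon-\Sigma)$ in the even one, so $|{\sf S}_{12}|^2=\cT$.

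Wick's theorem gives $Z_t(s)=\det(1-\sn+\sn e^{-s\sq}e^{s\sq_t})$ \cite{Klich}. For small $|s|$ we deduce
\[
\partial_s\log Z_t=\int_0^tdu\;{\rm tr}\big[Y(\sn_{-u},\sq_{-u},\sq_{t-u})\,\sj\big],\qquad
Y(\sn,\sq,\sq')=e^{s\sq'}\big(1-\sn+\sn e^{-s\sq}e^{s\sq'}\big)^{-1}\sn e^{-s\sq},
\]
where the inverse is a uniformly convergent Neumann series. As $u$ and $t-u$ tend to infinity, the three arguments of $Y$ converge strongly. In the incoming spectral representation their limits are the matrices $\sn={\rm diag}(n_1,n_2)$, $\sq={\rm diag}(1,0)$ and $\sq'={\sf S}^\dag\sq{\sf S}$. The identity $\int_\R du\,\sj_u=\sq'-\sq$ and Plancherel's theorem show that the diagonal of the kernel of $\sj$ is $(\sq'-\sq)/2\pi$. By dominated convergence,
\[
F'(s)=\int\frac{dp}{2\pi}\,{\rm tr}\big[Y(\sn,\sq,\sq')(\sq'-\sq)\big]=\partial_s\int\frac{dp}{2\pi}\log\det\big(1-\sn+\sn e^{-s\sq}e^{s\sq'}\big).
\]
This $2\times2$ determinant is the argument of the logarithm in (\ref{LL}). Both sides of (\ref{LL}) vanish at $s=0$ and are analytic on $\R$, so they agree everywhere. For the point-like impurity, choose $\varphi$ satisfying (H1), and use (\ref{Fa}) and dominated convergence. \cqfd

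\section{Conclusion}

At positive temperature, the charge statistics of an interacting dot is governed by one isolated eigenvalue of a transfer operator, whatever the strength of the interaction. This gives the stationary state, the equivalence of the two measurements, and the asymptotics of the probabilities. Because the eigenvalue is analytic in $U$, its perturbation series converges in a neighbourhood of every real $U$. At $U=0$ this justifies the deformation of the Levitov-Lesovik formula proposed in \cite{BD}.

Several questions remain open. The weight $\gamma$ vanishes with the temperature, so our argument says nothing at zero temperature. For the model (\ref{IRLM}) with $U\neq0$ we have kept the profile fixed, since the point-like limit requires a renormalisation that we have not carried out. For complex $s$ far from the real axis we have the bound of Proposition \ref{aper}, but no asymptotic formula. Finally, we expect that $F'(\R)=\R$, so that (\ref{local}) covers every value of the current, but we have not proved this for $U\ne0$.

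\appendix

\section{The point-like limit}\label{app}

We show that $T_t(z,z')$ converges in norm as $a\to0$, for each $t$ and locally uniformly in $z$, $z'$ and $H_d$, and that the limit is strongly continuous. We also show that $\|T_t\|\le Ce^{Ct}$ uniformly in $a\le1$. The Hamiltonian $H_d$ adds a bounded operator, independent of $a$, to the generator. By the Dyson series and dominated convergence, we may therefore take $H_d=0$. By the semigroup property, we may take $t$ small.

\medskip\noindent{\it One-particle evolution.} Let $w_t$ be the one-particle operator associated with $W_t(0)$. Put $\varphi_u=S_u\varphi^{[a]}$, and let $\tau$ be the matrix $(\tau_{jk})$. The lead and dot amplitudes $f(u)$ and $y(u)$ satisfy
\[
i\partial_uf=\varphi_u\,\tau y,\qquad i\partial_uy=\tau^\dag\langle\varphi_u,f\rangle .
\]
On vector-valued functions in $L^2([0,t])$, define
\[
{\sf B}g=\int_0^tdu\,\varphi_u\,g(u),\qquad
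({\sf C}g)(u)=\int_0^udu'\,\langle\varphi_u,\varphi_{u'}\rangle\,g(u'),\qquad
({\sf V}g)(u)=\int_0^udu'\,g(u'),
\]
and let ${\sf I}$ embed $\C^m$ as the constant functions. The equations become
\begin{gather*}
(1+{\sf V}\tau^\dag{\sf C}\tau)\,y={\sf I}\,y(0)-i{\sf V}\tau^\dag{\sf B}^\dag f(0),\\
f(t)-f(0)=-i{\sf B}\tau y,\qquad
y(t)-y(0)=-i{\sf I}^\dag\tau^\dag\big({\sf B}^\dag f(0)-i{\sf C}\tau y\big).
\end{gather*}
By Young's inequality, ${\sf B}$ and ${\sf C}$ are bounded uniformly in $a$. As $a\to0$ they converge strongly, together with their adjoints: ${\sf B}$ tends to the reflection $g\mapsto g(-\cdot)$, and ${\sf C}$ tends to $\frac12$. The operators ${\sf V}$ and ${\sf I}$ do not depend on $a$ and have Hilbert-Schmidt norm $O(\sqrt t)$.

For small $t$ we solve the first equation by a Neumann series. Every term of $w_t-1$ then contains a factor ${\sf V}$, ${\sf I}$ or ${\sf I}^\dag$. It follows that $\|w_t-1\|_{\rm HS}\le C\sqrt t$, and that $w_t-1$ converges in Hilbert-Schmidt norm to a limit independent of $\varphi$. The same holds for $\kappa=\log w_t$. These operators are supported in a fixed compact interval and on the dot. For $a>0$ they are of trace class.

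\medskip\noindent{\it Second quantisation.} Let $\sq$ be the one-particle projection associated with $Q$, and put $\kappa_z=e^{z\sq}\kappa e^{-z\sq}$. For $a>0$ we have $W_t(z)=\exp d\Gamma(\kappa_z)$, where $d\Gamma(\kappa_z)$ is the fermion bilinear with kernel $\kappa_z$. The number $\omega(d\Gamma(\kappa_z))$ does not depend on $z$, because $\sq$ commutes with the occupation operator of $\omega$. This number therefore cancels between the two sides of (\ref{T}), and
\[
T_t(z,z')=e^{\cQ}\,\Gamma_t,\qquad \cQ=-\big({:}d\Gamma(\kappa_z){:}\big)^\sL+\big({:}d\Gamma(\kappa_{z'}){:}\big)^\sR .
\]
By (\ref{LR}), $\cQ$ is a sum of three normal-ordered terms, of the types $b^\dag b^\dag$, $b^\dag b$ and $bb$. Their kernels are obtained from $\kappa$ by composition with bounded operators. So they have Hilbert-Schmidt norm $O(\sqrt t)$, and they converge in this norm.

Let $\mathcal N\le N+2m$ be the total number operator on $\fF$. A term of one of these three types, with kernel $O$, maps $\xi$ to a vector of norm at most $2\|O\|_{\rm HS}\|(\mathcal N+1)^{1/2}\xi\|$ \cite[Lemma 3.1]{BPS}. Each term changes $\mathcal N$ by a fixed amount, at most $2$. Hence
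\[
\|\cQ^k\,\Gamma_t\|\le C\,(C\sqrt t)^k\,\sup_{\nu\ge0}\,(\nu+2k+1)^{k/2}e^{-\gamma t\nu}\le C'^{\,k+1}k^{k/2},
\]
uniformly in $a\le1$ and in small $t>0$. The series $\sum_k\cQ^k\Gamma_t/k!$ is therefore uniformly convergent and uniformly bounded. The same estimate, applied to differences, shows that each of its terms converges in norm as $a\to0$. This proves the norm convergence of $T_t$. It is locally uniform in the parameters, so the limit is analytic. On vectors with bounded $\mathcal N$, the estimate gives $e^{\cQ}\Gamma_t\to1$ as $t\to0$, which proves strong continuity.

Finally, for $B\in\cD_0$, the operator $W_t(z)^{-1}BW_t(z)$ is obtained from $B$ by replacing each dot mode by its one-particle evolution. These evolved modes have their support in a fixed compact interval. They converge in $L^2$ as $a\to0$, and they tend to the original modes as $t\to0$. This is the property used in Step 3 of Proposition \ref{irr}.

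\end{document}
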